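\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The threshold $m-2$ for $L^2$ harmonic $1$-forms]
{The eigenvalue threshold $m-2$ for $L^2$ harmonic $1$-forms on submanifolds with finite total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^m$ be a complete submanifold of finite total curvature in a Hadamard manifold of curvature at least $-k^2$. Cavalcante, Mirandola and Vit\'orio proved that the space of $L^2$ harmonic $1$-forms on $M$ is finite dimensional if $\lambda_1(M)>\frac{(m-1)^2}{m}(k^2-\liminf|H|^2)$. We lower the constant to $m-2$, replace $\lambda_1$ by the bottom of the essential spectrum, and prove the stronger conclusion that the Hodge Laplacian on $1$-forms is Fredholm. For this conclusion $m-2$ is optimal. In hyperbolic space, for $m\ge4$, it suffices that the bottom of the essential spectrum be positive. We also obtain the sharp form, with rigidity, of the Li--Wang vanishing theorem for $L^2$ harmonic $1$-forms.
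\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a connected, complete, noncompact Riemannian manifold of dimension $m\ge3$. We write $\Delta=\dv\nabla$ on functions, $\Delta_p=d\delta+\delta d$ on $p$-forms, and $\cH^p(M)$ for the space of $L^2$ harmonic $p$-forms. For an open set $\Omega$, let $\lambda_1(\Omega)$ be the bottom of the Dirichlet spectrum of $-\Delta$. The bottom of the essential spectrum is
\[
\lambda_\ess(M)=\sup_{K\text{ compact}}\lambda_1(M\setminus K)\ \ge\ \lambda_1(M).
\]
For an isometric immersion of $M$, let $H=\frac1m\tr I\!I$, $\Phi=I\!I-g\,H$, and $H_\infty=\liminf_{x\to\infty}|H(x)|$. The immersion has \emph{finite total curvature} if $\|\Phi\|_{L^m}<\infty$.

\subsection*{Known results}
Let $M$ be immersed with finite total curvature in a Hadamard manifold $\bar M$ with $-k^2\le\sec\le0$. Extending work of Carron \cite{Ca} and Fu--Xu \cite{FX}, Cavalcante, Mirandola and Vit\'orio \cite[Theorem 1.1]{CMV} proved that $\dim\cH^1(M)<\infty$ if $\bar M$ is flat or if
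\begin{equation}\label{old}
\lambda_1(M)>\frac{(m-1)^2}{m}\,(k^2-H_\infty^2).
\end{equation}
With $\inf|H|$ in place of $H_\infty$ and $\|\Phi\|_{L^m}$ small, they proved $\cH^1(M)=0$ \cite[Theorem 1.2]{CMV}. Later work treats other degrees, $L^p$ forms and weighted Poincar\'e inequalities (for example \cite{Lin,CL}), and quantitative bounds in Euclidean space \cite{Zh}. To my knowledge, the constant in \eqref{old} has not been lowered.

The constant comes from the intrinsic problem. Suppose $\Ric\ge-(m-1)$. Li and Wang \cite{LW} proved that $\cH^1(M)=0$ if $\lambda_1(M)>(m-1)^2/m$. The extensions by Lam \cite{Lam} and Vieira \cite{Vi} give the same constant in this setting. The smaller threshold $m-2$ was known for conformally compact manifolds (X.~Wang \cite{Wa}) and for hyperbolic manifolds (Carron--Pedon \cite{CP}). It was also known for the special harmonic forms that come from ends of infinite volume (Li--Wang \cite{LW}).

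\subsection*{New results}

\begin{mainthm}\label{A}
Let $M^m$ be isometrically immersed in a Hadamard manifold with $-k^2\le\sec\le0$.
\begin{enumerate}
\item If $\|\Phi\|_{L^m}<\infty$ and
\begin{equation}\label{new}
\lambda_\ess(M)>(m-2)(k^2-H_\infty^2),
\end{equation}
then $0\notin\sigma_\ess(\Delta_1)$. In particular $\dim\cH^1(M)<\infty$.
\item If $\lambda_1(M)>(m-2)(k^2-\inf|H|^2)$, there is $\Lambda>0$, depending only on $m$, $k$, $\lambda_1(M)$ and $\inf|H|$, such that $\|\Phi\|_{L^m}<\Lambda$ implies $0\notin\sigma(\Delta_1)$. In particular $\cH^1(M)=0$.
\item Both spectral conclusions are false if $m-2$ is replaced by any smaller constant. If equality is allowed in \eqref{new}, then $\cH^1(M)$ can be infinite dimensional.
\end{enumerate}
\end{mainthm}

Since $(m-1)^2/m=m-2+1/m$, condition \eqref{old} implies \eqref{new}. The method also gives the sharp intrinsic result.

\begin{mainthm}\label{B}
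Let $m\ge4$.
\begin{enumerate}
\item If $\Ric\ge-(m-1)$ outside a compact set and $\lambda_\ess(M)>m-2$, then $0\notin\sigma_\ess(\Delta_1)$. If $\Ric\ge-(m-1)$ everywhere and $\lambda_1(M)>m-2$, then $0\notin\sigma(\Delta_1)$.
\item Suppose $\Ric\ge-(m-1)$ and $\lambda_1(M)\ge m-2$. Then either $\cH^1(M)=0$, or $\dim\cH^1(M)=1$ and $M$ is isometric to $(\R\times\Sigma,\ dt^2+\cosh^2t\,g_\Sigma)$ with $\Sigma$ of finite volume.
\item For every $\lambda<m-2$ there is a complete hyperbolic $m$-manifold with $\lambda_1>\lambda$ and $\dim\cH^1=\infty$.
\end{enumerate}
\end{mainthm}

In hyperbolic space the threshold drops to zero.

\begin{mainthm}\label{C}
Let $M^m$ be isometrically immersed in $\Hy^d$ with $\|\Phi\|_{L^m}<\infty$ and $\lambda_\ess(M)>0$. Then $0\notin\sigma_\ess(\Delta_p)$ for all $0<p<m$ with $|p-\frac m2|\ge1$. In particular $\dim\cH^1(M)<\infty$ if $m\ge4$. This last conclusion is false without the hypothesis $\lambda_\ess(M)>0$.
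\end{mainthm}

\subsection*{Scope}
For flat $\bar M$, the theorem of \cite{CMV} has no eigenvalue hypothesis to weaken. When $\Phi=0$, Cheng's eigenvalue comparison excludes \eqref{old} for $m\le4$ and excludes \eqref{new} for $m=3$. Thus the interest of Theorem \ref{A} is in $m\ge4$, and $m=3$ is included for completeness. For example, a totally geodesic $\Hy^4\subset\Hy^d$ satisfies \eqref{new} but not \eqref{old}. The optimality of $m-2$ in Theorem \ref{A} concerns the spectral conclusions. I do not know whether finite dimensionality alone holds with a smaller constant for submanifolds of general Hadamard manifolds.

\subsection*{Method}
If $\Ric\ge-(m-1)$ and $\omega\in\cH^1(M)$, then $f=|\omega|^{(m-2)/(m-1)}$ satisfies $\Delta f\ge-(m-2)f$. But $f$ need not be in $L^2$, and testing with $|\omega|$ instead produces the constant $(m-1)^2/m$.

We do not try to prove better decay of $\omega$. We take a positive solution of $\Delta\varphi=-(m-2)\varphi$ and use the defect in its sharp gradient estimate to build a Hardy inequality whose weight contains $\nabla^2\log\varphi$. The Donnelly--Xavier identity evaluates this Hessian on $\omega$, and the result combines with Bochner's formula into a sum of squares (Section \ref{key}). For submanifolds, the Ricci bound holds only up to an error in the critical space $L^{m/2}$. We absorb this error with an auxiliary supersolution (Section \ref{coer}).

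\section{Standard facts}

From now on $n=m-1$. We identify $1$-forms with vector fields. For a smooth compactly supported form $\omega$ put
\[
h=|\omega|,\qquad D=(|d\omega|^2+|\delta\omega|^2)^{1/2},\qquad Q=Q(\omega)=\int D^2 .
\]
The function $h$ is Lipschitz and $|\nabla h|\le|\nabla\omega|$ almost everywhere. For $1$-forms, Bochner's formula reads
\begin{equation}\label{boch}
Q=\int|\nabla\omega|^2+\Ric(\omega,\omega).
\end{equation}
We use the following facts.

\smallskip
\noindent\textbf{(F1)} If $Q(\omega)\ge c\|\omega\|_2^2$ for all $p$-forms compactly supported outside some fixed compact set, then $\sigma_\ess(\Delta_p)\subset[c,\infty)$. This is the decomposition principle; see \cite{Ba}.

\smallskip
\noindent\textbf{(F2)} If $\Omega\subset M$ is open and $\lambda_1(\Omega)\ge\lambda$, then $\Delta\varphi=-\lambda\varphi$ has a smooth positive solution on $\Omega$ (\cite{Su}, applied to each component).

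\smallskip
\noindent\textbf{(F3)} If $M$ is immersed in a Hadamard manifold, then
\[
\|f\|_{2m/(m-2)}^2\le S(m)\int|\nabla f|^2+|H|^2f^2
\]
for compactly supported Lipschitz $f$ (Hoffman--Spruck \cite{HS}).

\smallskip
\noindent\textbf{(F4)} (Donnelly--Xavier \cite{DX}.) For a $2$-tensor $A$ and an orthonormal frame $(e_i)$, put $A[\omega]=\sum A_{ij}\ip{\iota_{e_i}\omega}{\iota_{e_j}\omega}$. For $1$-forms this is $A(\omega,\omega)$. For every smooth vector field $Y$,
\[
\Big|\int(\nabla Y)[\omega]-\tfrac12h^2\dv Y\Big|\le\int D\,h\,|Y|.
\]
Indeed, the integral on the left is $\int\ip{L_Y\omega}{\omega}$. By Cartan's formula it equals $\int\ip{d\omega}{Y\wedge\omega}+\ip{\delta\omega}{\iota_Y\omega}$, and $|Y\wedge\omega|^2+|\iota_Y\omega|^2=|Y|^2h^2$.

\section{The key inequality}\label{key}

Let $\Omega\subset M$ be open with $\lambda_1(\Omega)\ge n-1$. By (F2), fix $\varphi>0$ on $\Omega$ with $\Delta\varphi=-(n-1)\varphi$. Put
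\[
Z=-\frac{\nabla\log\varphi}{n-1},\qquad s=|Z|^2,\qquad B=\nabla Z,\qquad T=B-s\,g+Z\otimes Z .
\]
The tensors $B$ and $T$ are symmetric, and
\begin{equation}\label{divZ}
\dv Z=1+(n-1)s,\qquad \tr T=1-s .
\end{equation}

\begin{lemma}
On $\Omega$,
\begin{equation}\label{lap-s}
\tfrac12\Delta s=|T|^2+(n-2)\ip Z{\nabla s}+(n-2)s(s-1)+(\Ric+ng)(Z,Z).
\end{equation}
\end{lemma}

\begin{proof}
Bochner's formula and \eqref{divZ} give
$\frac12\Delta s=|B|^2+(n-1)\ip Z{\nabla s}+\Ric(Z,Z)$.
Since $|sg-Z\otimes Z|^2=ns^2$ and $2B(Z,Z)=\ip Z{\nabla s}$, we have
\[
|T|^2=|B|^2-2s\big(1+(n-1)s\big)+\ip Z{\nabla s}+ns^2 .
\]
Eliminating $|B|^2$ gives \eqref{lap-s}.
\end{proof}

Let $\omega$ be a $1$-form compactly supported in $\Omega$, and put
\[
y=\nabla h,\qquad z=hZ .
\]
Where $h>0$, let $e=\omega/h$ and write $y=y_1e+y'$ and $z=z_1e+z'$ with $y',z'\perp e$. On $\{h=0\}$ we have $z=0$ and $y=0$ almost everywhere, and we set all components equal to $0$. Integrating $\dv(h^2Z)$ gives
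\begin{equation}\label{first}
\int h^2+(n-1)|z|^2+2\ip yz=0 .
\end{equation}

Define the remainder in Kato's inequality by
\[
\cK=|\nabla\omega|^2-\tfrac{n+1}{n}\,y_1^2-2|y'|^2 .
\]
At a point where $h>0$, take an orthonormal frame with $e_1=e$ and let $A_{ij}=(\nabla_{e_i}\omega)(e_j)$. Then $A_{i1}=y_i$, $A_{1j}=y_j+d\omega(e_1,e_j)$ and $\tr A=-\delta\omega$. If $A^\circ$ denotes the trace-free part of the block $(A_{ij})_{i,j>1}$, then
\[
|\nabla\omega|^2=y_1^2+\tfrac1n(y_1+\delta\omega)^2+|y'|^2+|y'+\iota_ed\omega|^2+|A^\circ|^2 .
\]
Hence
\begin{equation}\label{kato}
\cK\ge|A^\circ|^2-2D|y|\ge-2D|y| .
\end{equation}
The inequality $\cK\ge-2D|y|$ is trivial on $\{h=0\}$. Finally, define
\[
\cF=\frac{n+2}{n}(y_1+nz_1)^2+3\Big|y'+\frac{n+2}{3}z'\Big|^2+\frac23(n^2+n-8)|z'|^2 .
\]
All three coefficients are positive when $n\ge3$, that is, when $m\ge4$.

\begin{proposition}\label{keyprop}
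Let $P>0$ and $U$ be smooth functions on an open set $\Omega'\subset\Omega$ such that
\begin{equation}\label{Pineq}
-\tfrac12\Delta P\ge|T|^2-(n-2)\ip Z{\nabla P}-(n-2)sP+UP .
\end{equation}
Put $E=U+1-s-P$. Then every $1$-form $\omega$ compactly supported in $\Omega'$ satisfies
\begin{equation}\label{keyineq}
\int\cF+2\cK+2(\Ric+ng)(\omega,\omega)+2Eh^2\ \le\ 2Q+4\int D|z| .
\end{equation}
\end{proposition}

\begin{proof}
Let $Y=(n-2)Z-\nabla\log P$. By \eqref{divZ} and \eqref{Pineq},
\begin{align*}
\dv Y-|Y|^2&=(n-2)(1+s)-\frac{\Delta P}{P}+2(n-2)\frac{\ip Z{\nabla P}}{P}\\
&\ge\frac{2|T|^2}{P}+(n-2)(1-s)+2U .
\end{align*}
Expanding $\int|\nabla h+hY|^2\ge0$ gives $\int|y|^2\ge\int(\dv Y-|Y|^2)h^2$. Also $|T-P\,e\otimes e|^2\ge0$ gives $2|T|^2/P\ge4T(e,e)-2P$. Therefore
\[
\int|y|^2\ge\int4T(\omega,\omega)+(n-4)(h^2-|z|^2)+2Eh^2 .
\]
Now $T(\omega,\omega)=B(\omega,\omega)-|z|^2+z_1^2$. So (F4), applied to $Z$, and \eqref{divZ} give
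\[
\int4T(\omega,\omega)\ge\int2h^2+(2n-6)|z|^2+4z_1^2-4D|z| .
\]
Combining the last two inequalities,
\begin{equation}\label{second}
\int(n-2)(h^2+|z|^2)+4z_1^2-|y|^2+2Eh^2\le4\int D|z| .
\end{equation}
Formula \eqref{boch} can be written as
\begin{equation}\label{third}
\int\tfrac{n+1}{n}y_1^2+2|y'|^2-nh^2+\cK+(\Ric+ng)(\omega,\omega)=Q .
\end{equation}
Add \eqref{second}, twice \eqref{third}, and $n+2$ times \eqref{first}. The constant multiples of $h^2$ cancel, because $(n-2)-2n+(n+2)=0$. The terms in $y$ and $z$ add up to
\[
\tfrac{n+2}{n}y_1^2+2(n+2)y_1z_1+n(n+2)z_1^2
+3|y'|^2+2(n+2)\ip{y'}{z'}+(n^2+2n-4)|z'|^2,
\]
which equals $\cF$.
\end{proof}

\section{Coercivity with an $L^{m/2}$ error in the Ricci bound}\label{coer}

\begin{proposition}\label{main}
Given $m\ge3$, $\eps\in(0,1]$ and $S>0$, there are $\tau,R,c>0$ with the following property. Let $K\subset M$ be compact, possibly empty, and let $\Omega=M\setminus K$. Let $V\ge0$ and $W\ge1$ be smooth on $\Omega$, and put $\cN(f)=\int|\nabla f|^2+Wf^2$. Assume:
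\begin{enumerate}
\item[(a)] $\lambda_1(\Omega)\ge n-1$;
\item[(b)] $\Ric\ge-n+2\eps W-V$ on $\Omega$;
\item[(c)] either $V\equiv0$, or $\|V\|_{L^{m/2}(\Omega)}\le\tau$ and $\|f\|^2_{2m/(m-2)}\le S\,\cN(f)$ for all $f\in C_c^\infty(\Omega)$.
\end{enumerate}
Then $Q(\omega)\ge c\|\omega\|_2^2$ for every $1$-form $\omega$ compactly supported in $\Omega_R=\{x:d(x,K)>R\}$. Here $\Omega_R=M$ if $K=\emptyset$.
\end{proposition}

Step 3 below is a maximum principle argument of Cheng--Yau type \cite{CY}. The use of an auxiliary function to absorb an integral curvature error in a gradient estimate is in the spirit of Zhang--Zhu \cite{ZZ}. The conformal change by a supersolution goes back to Fischer-Colbrie \cite{FC}.

\begin{proof}
We take $\tau\le1\le R$. The letter $C$ denotes constants that depend only on $m,\eps,S$, and not on $\tau$ or $R$. Let $Z,s,T$ be as in Section \ref{key}. Put
\[
\theta=\frac{\eps}{4n^2},\qquad U=V-\frac\theta2W .
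\]
By (b),
\begin{equation}\label{ricU}
\Ric\ge-n+\eps-U .
\end{equation}

\emph{Step 1: a supersolution.} We claim that, for $\tau$ small, there is a smooth $u\ge1$ on $\Omega$ such that, with $\ell=\nabla\log u$,
\begin{gather}
-\frac{\Delta u}{2u}\ge U+\frac{n^2}{\eps}|\ell|^2,\label{u1}\\
\int(V+u-1)f^2\le C\tau\,\cN(f)\label{u2}
\end{gather}
for all Lipschitz $f$ compactly supported in $\Omega$.

If $V\equiv0$, take $u=1$. Otherwise let $q=m/2$ and $\gamma=4(q-1)/q^2\le1$, and assume $2S\tau/\theta\le\gamma/2$. By H\"older's inequality and (c), $\frac2\theta\int Vf^2\le\frac\gamma2\cN(f)$. So $-\Delta+W-\frac2\theta V$ is positive definite, and satisfies the maximum principle, on each member of an exhaustion of $\Omega$ by smooth relatively compact open sets $O_j$. The solutions of
\[
\Big(-\Delta+W-\frac2\theta V\Big)v_j=\frac2\theta V\ \text{ in }O_j,\qquad v_j=0\ \text{ on }\partial O_j,
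\]
are therefore nonnegative and increase with $j$. Test the equation with $v_j^{q-1}$; if $m=3$, use $(v_j+t)^{q-1}-t^{q-1}$ and let $t\downarrow0$. This gives
\[
\gamma\,\cN(v_j^{q/2})\le\frac2\theta\int Vv_j^q+\frac2\theta\int Vv_j^{q-1}
\le\frac\gamma2\cN(v_j^{q/2})+\frac{2\tau}{\theta}\|v_j\|_q^{q-1}.
\]
Since $W\ge1$, it follows that $\|v_j\|_q\le4\tau/(\gamma\theta)$. The limit $v=\lim v_j$ satisfies the same bound, solves the equation on $\Omega$, and is smooth by elliptic regularity.

Put $u=(1+v)^\theta$. Then $0\le u-1\le\theta v$, so $\|u-1\|_{m/2}\le C\tau$, and \eqref{u2} follows from (c). Since $-\Delta v\ge(\frac2\theta V-W)(1+v)$, we get
\[
-\frac{\Delta u}{2u}=-\frac\theta2\,\frac{\Delta v}{1+v}+\frac{1-\theta}{2\theta}|\ell|^2\ge U+\frac{|\ell|^2}{4\theta},
\]
which is \eqref{u1}.

\smallskip
\emph{Step 2: Laplacian comparison.} Fix $x_0\in\Omega_R$, and let $\rho$ be the distance from $x_0$ in $(\Omega,ug)$. Since $u\ge1$ and $d(x_0,K)>R$, the set $\{\rho\le R\}$ is compact in $\Omega$, and each of its points is joined to $x_0$ by a minimizing geodesic of $ug$. All gradients and Laplacians below are those of $g$.

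Away from $x_0$ and its cut locus, $|\nabla\rho|^2=u$. Put $w=\Delta\rho/u$. Let $w'=u^{-1}\ip{\nabla\rho}{\nabla w}$ be its derivative with respect to $\rho$ along these geodesics. Bochner's formula for $\rho$, with \eqref{ricU} and \eqref{u1}, gives
\[
u^2\Big(w'+\frac{w^2}{m}\Big)+uw\ip{\nabla\rho}{\ell}\le\tfrac12\Delta u+(n+U)u\le nu-\frac{n^2}{\eps}u|\ell|^2 .
\]
We have $|uw\ip{\nabla\rho}\ell|\le\frac{u^2w^2}{2m}+\frac m2u|\ell|^2$ and $\frac m2\le\frac{n^2}\eps$. Hence $w'+\frac{w^2}{2m}\le n$. Since $w\sim n/\rho$ as $\rho\to0$, comparison with the strict supersolution $2m(1+1/\rho)$ gives
\[
\Delta\rho\le2m\,(1+1/\rho)\,u .
\]
Thus, on $\{\rho<R\}$ minus the cut locus, the function $\eta=1-\rho^2/R^2$ satisfies
\begin{equation}\label{cut}
|\nabla\eta|^2\le4u/R^2,\qquad\Delta\eta\ge-Cu/R .
\end{equation}

\smallskip
\emph{Step 3: gradient estimate.} We claim that, for $R$ large, on $\Omega_R$,
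\begin{equation}\label{grad}
s<u\quad\text{if }n\ge3,\qquad\qquad s\le Cu/R\quad\text{if }n=2 .
\end{equation}
We prove this at $x_0$, and may assume $s(x_0)>0$. Let $x_1$ maximize $\eta^2s/u$ on $\{\rho\le R\}$. By Calabi's trick we may compute as if $\eta$ were smooth at $x_1$: one moves the base point slightly along a minimizing geodesic towards $x_1$ and applies Step 2 along that geodesic.

Put $\beta=-2\nabla\log\eta$. At $x_1$ we have $\nabla\log s=\ell+\beta$ and $\frac12\Delta\log(\eta^2s/u)\le0$. Using \eqref{lap-s}, \eqref{ricU}, \eqref{u1} and \eqref{cut}, the terms $\pm U$ cancel and we obtain
\[
\frac{|T|^2}{s}+(n-2)(s-1)+\eps+(n-2)\ip Z{\ell+\beta}-\frac12|\ell+\beta|^2+\frac{n^2}{\eps}|\ell|^2\le\frac{Cu}{R\eta^2}.
\]
Also $|\beta|^2\le16u/(R\eta^2)$.

Suppose $n\ge3$. By Young's inequality,
\[
(n-2)\ip Z{\ell+\beta}-\frac12|\ell+\beta|^2\ge-\frac\eps2s-\frac{n^2}{2\eps}|\ell+\beta|^2
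\ge-\frac\eps2s-\frac{n^2}{\eps}\big(|\ell|^2+|\beta|^2\big).
\]
So $(n-2-\frac\eps2)s\le n-2-\eps+Cu/(R\eta^2)$ at $x_1$. Multiply by $\eta^2/u\le1$ and note that $n-2-\eps\ge0$. For $R$ large we get
\[
\frac su(x_0)\le\frac{\eta^2s}{u}(x_1)\le\frac{n-2-\eps+C/R}{n-2-\eps/2}<1 .
\]

Suppose $n=2$. Then $|T|^2/s+\eps\le Cu/(R\eta^2)$ at $x_1$. By \eqref{divZ}, $|T|^2\ge(1-s)^2/3$. Treating $s\le2$ and $s\ge2$ separately gives $|T|^2/s+\eps\ge\eps s/12$. Hence $\eta^2s/u\le C/R$ at $x_1$. This proves \eqref{grad}.

\smallskip
\emph{Step 4: conclusion.} Let $\omega$ be compactly supported in $\Omega_R$, and write $\cN=\cN(h)$. By \eqref{boch}, (b) and \eqref{u2},
\begin{equation}\label{N1}
\eps\cN\le Q+n\|h\|_2^2+C\tau\cN .
\end{equation}
We claim that
\begin{equation}\label{N2}
\|h\|_2^2\le C\big(Q+\sqrt{Q\cN}+(\tau+R^{-1/2})\,\cN\big).
\end{equation}

If $n=2$, then \eqref{grad} and \eqref{u2} give $\|z\|_2^2\le\frac CR\int uh^2\le\frac CR\cN$. By \eqref{first}, $\|h\|_2^2\le2\|y\|_2\|z\|_2\le CR^{-1/2}\cN$.

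If $n\ge3$, put $P=u-s$, which is positive on $\Omega_R$. We have $\nabla s=u\ell-\nabla P$ and $s-1=(u-1)-P$. So \eqref{lap-s}, \eqref{ricU} and \eqref{u1} give
\begin{align*}
-\tfrac12\Delta P\ge{}&|T|^2-(n-2)\ip Z{\nabla P}-(n-2)sP+UP\\
&+\Big\{\big(\eps+(n-2)(u-1)\big)s+(n-2)u\ip Z\ell+\frac{n^2}{\eps}u|\ell|^2\Big\}.
\end{align*}
Since $\eps+(n-2)(u-1)\ge\eps u$, the expression in braces is nonnegative. Thus \eqref{Pineq} holds, and Proposition \ref{keyprop} applies with $E=U-(u-1)$. Using $\cF\ge0$, \eqref{kato} and \eqref{ricU} in \eqref{keyineq}, we get
\[
\eps\|h\|_2^2\le Q+2\int D(|y|+|z|)+\int(u-1)h^2 .
\]
By \eqref{first}, $\|z\|_2\le\frac2{n-1}\|y\|_2\le\sqrt{\cN}$. Together with \eqref{u2}, this proves \eqref{N2}.

Insert \eqref{N2} into \eqref{N1}, and fix $\tau$ small and $R$ large. Then $\cN\le C(Q+\sqrt{Q\cN})$, and so $\|\omega\|_2^2\le\cN\le CQ$.
\end{proof}

\section{Proofs of Theorems \ref{A}(1),(2) and \ref{B}(1),(2)}

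\begin{proof}[Proof of Theorem \ref{A}(1),(2)]
Choose a compact set $K$ and finite numbers $\lambda,H_0\ge0$ such that, with $\Omega=M\setminus K$,
\[
|H|\ge H_0\ \text{ on }\Omega,\qquad\lambda_1(\Omega)\ge\lambda>(n-1)(k^2-H_0^2).
\]
In case (2) take $K=\emptyset$, $\lambda=\lambda_1(M)$ and $H_0=\inf|H|$. In case (1) these conditions persist when $K$ is enlarged. So in both cases we may assume that $\|\Phi\|_{L^m(\Omega)}$ is as small as we wish in terms of $m,k,\lambda,H_0$.

For a unit vector $e$, the Gauss equation gives
\begin{align*}
\Ric(e,e)&\ge n(|H|^2-k^2)+(m-2)\ip{\Phi(e,e)}H-|\Phi(e,\cdot)|^2\\
&\ge n(|H|^2-k^2)-n|H||\Phi|-|\Phi|^2 .
\end{align*}
Let $0<a<1/n$, and put $W=1+|H|^2$ and $V=(1+\frac n{4a})|\Phi|^2$. Then on $\Omega$,
\[
\Ric\ge n\big[(1-2a)H_0^2-k^2-a\big]+naW-V .
\]
The Sobolev inequality in condition (c) holds with $S=S(m)$, by (F3).

If $H_0^2>k^2$, choose $a$ so that the bracket is nonnegative. Then \eqref{boch} gives $Q\ge(na-S\|V\|_{L^{m/2}(\Omega)})\,\cN(h)\ge\frac{na}2\|\omega\|_2^2$ for $\omega$ compactly supported in $\Omega$.

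If $H_0^2\le k^2$, then $\lambda>0$. Rescale the ambient metric so that $\lambda=n-1$; this does not change $\|\Phi\|_{L^m}$. Now $k^2-H_0^2<1$, so we can choose $a$ with the bracket at least $-1$. Proposition \ref{main} applies with $\eps=na/2$.

In either case $Q(\omega)\ge c\|\omega\|_2^2$ for all $\omega$ compactly supported outside a fixed compact set, and this set is empty in case (2). This proves (2), and (1) follows from (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
After rescaling, $\lambda_1(M\setminus K)\ge n-1$ and $\Ric\ge-n+2\eps$ on $M\setminus K$, for some $\eps\in(0,1]$ and some compact $K$. For the second assertion, $K=\emptyset$. Apply Proposition \ref{main} with $V=0$ and $W=1$, and then (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Fix $\varphi$ and $Z$ on $\Omega=M$ as in Section \ref{key}. We use the sharp gradient estimate \cite[Theorem 6.1]{Li}: on a complete $(n+1)$-manifold with $\Ric\ge-n$, a positive solution of $\Delta\varphi=-\lambda\varphi$ with $0\le\lambda\le n^2/4$ satisfies
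\[
|\nabla\log\varphi|\le\frac n2+\sqrt{\frac{n^2}4-\lambda}.
\]
For $\lambda=n-1$ this says $s\le1$. By \eqref{lap-s}, for every constant $\alpha>0$ the function $P=1+\alpha-s>0$ satisfies \eqref{Pineq} with $U=0$. Letting $\alpha\to0$, we obtain \eqref{keyineq} with $E=0$. Equivalently,
\begin{equation}\label{rig}
\int\cF+2(\cK+2D|y|)+2(\Ric+ng)(\omega,\omega)\le2Q+4\int D(|y|+|z|).
\end{equation}
The three terms on the left are pointwise nonnegative.

Let $0\ne\omega\in\cH^1(M)$. Apply \eqref{rig} to $\chi_j\omega$, where $\chi_j\in C_c^\infty(M)$, $0\le\chi_j\le1$, $\chi_j=1$ on the ball of radius $j$ about a fixed point, and $|\nabla\chi_j|\le2/j$. Then $Q(\chi_j\omega)\to0$. The corresponding norms $\|y\|_2$ and $\|z\|_2$ stay bounded, by \eqref{boch} and $s\le1$. So the right side of \eqref{rig} tends to $0$. Hence, for $\omega$ itself,
\[
\cF=0,\qquad\cK=0,\qquad\Ric(e,e)=-n\qquad\text{on }\{h>0\}.
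\]

From $\cF=0$ we get $Z=ae$ for a function $a$, and $\nabla\log h=-nZ$. Thus $h$ is a constant multiple of $\varphi^{n/(n-1)}$ on each component of $\{h>0\}$. Such a component is therefore closed, so $h>0$ on $M$.

From $\cK=0$ and \eqref{kato} we get $A^\circ=0$. With $y'=0$ and $y_1=-nah$, this gives
\[
\nabla e=a\,(g-e\otimes e).
\]
In particular $e$ is closed. Since $\nabla Z$ is symmetric, $\nabla a$ is parallel to $e$. Bochner's formula for the closed unit field $e$ gives $0=na^2+n\,e(a)-n$. Hence $\nabla a=(1-a^2)e$, and $(1-a^2)h^{-2/n}$ is constant. Since $a^2=s\le1$, either $a\equiv\pm1$ or $|a|<1$ everywhere.

Put $t=-\frac an\log h$ in the first case and $t=\operatorname{artanh}a$ in the second. In both cases $\nabla t=e$. The flow of $e$ identifies $M$ with $\R\times\Sigma$, where $\Sigma=\{t=0\}$, and $g=dt^2+f(t)^2g_\Sigma$ with $f'/f=a$. So $f=e^{\pm t}$ or $f=\cosh t$, and $h=c_0f^{-n}$ for a constant $c_0>0$. Since
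\[
\int h^2=c_0^2\operatorname{vol}(\Sigma)\int_\R f^{-n}\,dt<\infty,
\]
we must have $f=\cosh t$ and $\operatorname{vol}(\Sigma)<\infty$.

Finally, fix a point where $Z\ne0$. We have shown that the value there of any nonzero element of $\cH^1(M)$ is a nonzero multiple of $Z$. So $\dim\cH^1(M)=1$.
\end{proof}

\section{Submanifolds of hyperbolic space}

We prove the positive part of Theorem \ref{C}. Let $\Hy^d$ have curvature $-1$, and let $b$ be a Busemann function. Then $|\bar\nabla b|=1$ and $\bar\nabla^2b=\bar g-db\otimes db$. Along $M$, write $\bar\nabla b=Y+\nu$ with $Y$ tangent and $\nu$ normal. Then
\[
\nabla Y=\psi g-Y\otimes Y+\ip\Phi\nu,\qquad
\psi=1+\ip H\nu\ge\tfrac12\big(1-|H|^2+|Y|^2\big).
\]
For a $p$-form $\omega$ it follows that
\[
\tfrac12h^2\dv Y-(\nabla Y)[\omega]
=\Big(\frac m2-p\Big)\psi h^2+\Big(|\iota_Y\omega|^2-\tfrac12|Y|^2h^2\Big)-\ip\Phi\nu[\omega].
\]
The middle term has absolute value at most $\frac12|Y|^2h^2$. With $\mu=|\frac m2-p|\ge1$, we have $\mu\psi-\frac12|Y|^2\ge\frac\mu2(1-|H|^2)$. Multiply the identity by the sign of $\frac m2-p$, integrate, and use (F4). For compactly supported $\omega$ we get
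\begin{equation}\label{h1}
\int(1-|H|^2)h^2\le C\int Dh+C\int|\Phi|h^2,
\end{equation}
with $C=C(m)$.

By the Gauss equation, the curvature tensor of $M$ differs at each point from that of constant curvature $|H|^2-1$ by a tensor of norm at most $C(|H||\Phi|+|\Phi|^2)$. The Weitzenb\"ock formula therefore gives
\begin{equation}\label{h2}
\int|\nabla h|^2+p(m-p)\int(|H|^2-1)h^2\le Q+C\int(|H||\Phi|+|\Phi|^2)h^2 .
\end{equation}

Fix $0<\lambda<\lambda_\ess(M)$. Take $K$ so large that $\Omega=M\setminus K$ satisfies $\lambda_1(\Omega)\ge\lambda$ and $\sigma:=\|\Phi\|_{L^m(\Omega)}\le1$. Let $\omega$ be compactly supported in $\Omega$, and put $\cN=\int|\nabla h|^2+(1+|H|^2)h^2$. By (F3), $\int|\Phi|^2h^2\le S\sigma^2\cN$. So every term containing $\Phi$ in \eqref{h1} and \eqref{h2} is at most $C\sigma\cN$. Combining \eqref{h1} and \eqref{h2},
\[
\lambda\int h^2\le\int|\nabla h|^2\le Q+C\sqrt{Q\cN}+C\sigma\cN .
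\]
By \eqref{h2} alone, $\int|H|^2h^2\le\int h^2+Q+C\sigma\cN$. Hence
\[
\cN\le C(m,\lambda)\big(Q+\sqrt{Q\cN}+\sigma\cN\big).
\]
Enlarge $K$ until $C(m,\lambda)\sigma\le\frac12$. Then $\|\omega\|_2^2\le\cN\le C'Q$, and (F1) gives $0\notin\sigma_\ess(\Delta_p)$. \qed

\section{Sharpness}

We use the theorem of Li and Tam \cite{LT}: a complete manifold with at least $J$ nonparabolic ends has $\dim\cH^1\ge J-1$. We also note that on any warped product $(\R\times\Sigma^n,\ dt^2+\cosh^2t\,g_\Sigma)$ the positive function $\varphi=\cosh^{1-n}t$ satisfies $\Delta\varphi=-(n-1)\varphi$. So such a product has $\lambda_1\ge n-1=m-2$.

\subsection{The constant in Theorem \ref{A}}
Take the warped product $M$ with $\Sigma=\R^n$. Its curvature operator has eigenvalues $-1$ and $-\tanh^2t$. So $\bar M=M\times\R$ is a Hadamard manifold with $-1\le\sec\le0$, and $M\times\{0\}$ is totally geodesic in it. Here $k=1$, $H=0$, $\Phi=0$ and $\lambda_1(M)\ge m-2$.

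For $f\in C_c^\infty(\R^n)$, the form $\omega=f\cosh^{-n}t\,dt$ is coclosed, and
\[
\|\omega\|_2^2=\|f\|_{L^2(\R^n)}^2\int_\R\cosh^{-n}t\,dt,\qquad
\|d\omega\|_2^2=\|\nabla f\|^2_{L^2(\R^n)}\int_\R\cosh^{-n-2}t\,dt .
\]
Choose $f_j$ with disjoint supports and $\|\nabla f_j\|_2/\|f_j\|_2\to0$. This shows $0\in\sigma_\ess(\Delta_1)$, which proves the first assertion of Theorem \ref{A}(3).

\subsection{Strict inequality is needed in Theorems \ref{A} and \ref{C}}
Let $a_j=(1/j,0,\dots,0)\in\R^m$ and $X=\{0\}\cup\{a_j:j\ge1\}$. Let $F\ge0$ be a smooth function on $\R^m$ that vanishes exactly on $X$ and equals $1$ outside a compact set. Let $M$ be the graph of $F$ over $\R^m\setminus X$ in the upper half-space model of $\Hy^{m+1}$. It is connected, and it is closed in $\Hy^{m+1}$, hence complete.

The integral $\int|\Phi|^m$ is invariant under conformal changes of the ambient metric. It is finite for the Euclidean metric, so $M$ has finite total curvature. The hyperbolic mean curvature is $FH_{\rm euc}+(1+|\nabla F|^2)^{-1/2}$, where $H_{\rm euc}$ is the Euclidean mean curvature, which is bounded. Since $F$ and $\nabla F$ vanish on $X$, and $F=1$ near infinity, $H_\infty=1=k$. So the non-strict form of \eqref{new} holds.

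Since $\nabla F$ is bounded, the Dirichlet energy of a function $f$ on $M$ is comparable to $\int F^{2-m}|\nabla f|^2dx$. Near $a_j$ we have $F\le Cr^2$, where $r=|x-a_j|$. Fix a small $r_j>0$. If $f=1$ on $\{r=r_j\}$ and $f=0$ near $a_j$, its energy is therefore at least a constant times
\[
\int_{S^{m-1}}\int_0^{r_j}r^{3-m}|\partial_rf|^2\,dr\ \ge\ |S^{m-1}|\Big(\int_0^{r_j}r^{m-3}dr\Big)^{-1}>0 .
\]
So each $a_j$ gives a nonparabolic end, and $\dim\cH^1(M)=\infty$. This completes the proofs of Theorems \ref{A} and \ref{C}.

\subsection{Proof of Theorem \ref{B}(3)}
Let $M_0$ be the warped product with $\Sigma$ a closed hyperbolic $n$-manifold. Then $M_0=\Hy^m/\Gamma$ is hyperbolic. A small closed half-space $G\subset\Hy^m$ around a suitable point of the domain of discontinuity of $\Gamma$ embeds in $\{t>0\}\subset M_0$.

Fix $L>0$. Choose a locally finite sequence of disjoint closed half-spaces $G_j\subset\Hy^m$, $j\ge1$, and half-spaces $G_j'\subset G_j$ at distance greater than $L$ from $\partial G_j$. Replace each $G_j'$ by a copy $M_j$ of $M_0\setminus\operatorname{int}G$, glued along the boundary hyperplane. The result is a complete hyperbolic manifold $M$. The $L$-neighbourhoods of the $M_j$ are disjoint, and each is isometric to a subset of $M_0$.

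Put $\chi_j=\cos\big(\frac\pi2\min\{1,d(\cdot,M_j)/L\}\big)$ for $j\ge1$, and $\chi_0=(1-\sum_{j\ge1}\chi_j^2)^{1/2}$. Then $\sum_{j\ge0}|\nabla\chi_j|^2\le\pi^2/(4L^2)$, and $\chi_0$ is supported in the part of $M$ that comes from $\Hy^m$. Since $\lambda_1(M_0)\ge n-1$ and $\lambda_1(\Hy^m)=n^2/4\ge n-1$, every $f\in C_c^\infty(M)$ satisfies
\[
\int|\nabla f|^2=\sum_{j\ge0}\int|\nabla(\chi_jf)|^2-\int f^2\sum_{j\ge0}|\nabla\chi_j|^2
\ge\Big(m-2-\frac{\pi^2}{4L^2}\Big)\int f^2 .
\]
Each $M_j$ contains the nonparabolic end $\{t<0\}$, so $\dim\cH^1(M)=\infty$. Taking $L$ large finishes the proof. \qed

\end{document}
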